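\documentclass[aps,prl,reprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm,booktabs}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\m}{{\bm m}}

\begin{document}

\title{Exact Loss Threshold for the Entanglement of Bright Double Twin-atom Beams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when two beams made of many independent, unlabelled atom pairs remain observably entangled. For pairs emitted as $\cos\theta\ket{LL}+\sin\theta\ket{RR}$, with coherence $v$ and detection efficiency $\eta<1$, far-field fringes and mean populations certify entanglement at every pair number if $\tan\theta<\eta v$. Otherwise, and always for the Bell state, we prove that the beams approach a separable state in trace distance as the pair number grows. No measurement that ignores the pairing can therefore improve on this threshold. We also give the necessary and sufficient condition for an arbitrary pair state of finite dimension.
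\end{abstract}

\maketitle

Collisions in a Bose-Einstein condensate release atoms two by two, and they have become a standard route to nonclassical states of motion. They have provided number-squeezed beams~\cite{bucker}, two-atom interferometers~\cite{lopes,dussarrat} and, recently, Bell correlations~\cite{athreya1} and a Bell-inequality violation~\cite{athreya2} in momentum. The entanglement of one trapped pair has also been inferred from position and momentum correlations~\cite{bergschneider}. These entanglement tests rely on knowing which atoms are partners. They use either one pair per run or resolved modes of low occupation.

The double twin-atom beams (DTBs) of Borselli \textit{et al.}~\cite{borselli} lie outside this regime. Their source is designed to emit each pair in a Bell state of a left ($L$) and a right ($R$) waveguide. With about ten pairs per run it gave two-particle fringes of contrast $0.032\pm0.004$. The available entanglement analysis is for one pair~\cite{bonneau}, and the authors proposed lowering the emission to that level for a quantitative demonstration.

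Results on many unlabelled pairs have so far been partial. Without noise, some entanglement survives the loss of the pairing~\cite{eisert} and Bell inequalities can be violated, but the noise tolerance of these tests falls with the pair number~\cite{bancal,poh}. Coarse-grained intensities admit a local model~\cite{navascues}. Closest to our work, Gisti, Gallego and Daki\'c~\cite{gisti} showed that a variance inequality detects arbitrarily many copies of a partially entangled qubit pair, for losses below $2-\sqrt2$. They found no violation for Bell pairs. Their condition is only sufficient. It leaves open whether higher-order correlations or exact atom counting would detect more.

In this Letter we settle that question, for every pair state of finite dimension and all measurements that do not identify partners. Once there is any loss, second moments decide whether the entanglement of bright beams can be observed. For DTBs, the two imaging procedures of Ref.~\cite{borselli} attain the resulting threshold. Single pairs are then unnecessary, provided that the source is unbalanced. All proofs are in the Supplemental Material.

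We consider $N$ independent pairs. Each sends one atom into the beam at $-k_0$ (side $A$) and one into the beam at $+k_0$ (side $B$), in the transverse state
\begin{align}\label{eq:rho}
\rho={}&\cos^2\theta\,\ket{LL}\bra{LL}+\sin^2\theta\,\ket{RR}\bra{RR}\nonumber\\
&+v\sin\theta\cos\theta\,\bigl(\ket{LL}\bra{RR}+\ket{RR}\bra{LL}\bigr),
\end{align}
with $0<\theta\le\pi/4$ and $0\le v\le1$. The Bell state has $\theta=\pi/4$ and $v=1$. Independent pairs describe spontaneous emission into many longitudinal modes. They give a normalized variance of 1 for the $L$--$R$ number difference within a beam, close to the value 1.13 measured with about 75 pairs~\cite{borselli}.

Each atom is detected with probability $\eta>0$. We represent a lost atom by an extra level $\ket{\varnothing}$ and call the pair state after loss $\omega$. A measurement is \textit{pair-blind} if it acts on these levels and treats all atoms of a beam symmetrically. This includes correlation functions of any order, parities, and exact counting after beam splitters or collective interactions. Such measurements see the state
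\begin{equation}\label{eq:Omega}
\Omega_N=(\mathcal P_A\otimes\mathcal P_B)(\omega^{\otimes N}),
\end{equation}
where $\mathcal P$ averages over the permutations of one beam. Its distance from the states that are separable between the beams is
\begin{equation}
\delta_N=\min_{\tau\ \mathrm{separable}}\tfrac12\|\Omega_N-\tau\|_1 .
\end{equation}
If $\delta_N\to0$, the number of runs needed to exclude a separable source diverges, whatever pair-blind test is used.

\textit{Fringe squeezing.\textemdash}Let the guides be centred at $y=\mp y_0$. The interference procedure of Ref.~\cite{borselli} records the transverse wave number $k_y$ of every detected atom. From each image we form, for each beam,
\begin{equation}
Z_\pm=\sum_{\text{atoms at }\pm k_0}e^{2iy_0k_y}.
\end{equation}
The separation procedure, run at the same source setting and efficiency, gives the mean $L$ populations. Every separable state of the two beams obeys
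\begin{equation}\label{eq:zeta}
\zeta^2\equiv\frac{\av{|Z_--Z_+^*|^2}}{\av{N_{L-}+N_{L+}}}\ge1 .
\end{equation}
The only assumption on the state is that the atoms lie in $|y|<2y_0$ at release. The numbers of atoms and of modes are arbitrary. Equation~\eqref{eq:zeta} is the collective-spin inequality of Refs.~\cite{duan,raymer,gisti}, rewritten so that one far-field image replaces two spin measurements.

For the source \eqref{eq:rho} we find, at every $N$,
\begin{equation}\label{eq:value}
\zeta^2=1-\tan\theta\,(\eta v-\tan\theta).
\end{equation}
Thus any $\eta v>0$ allows a violation. The largest one, $\zeta^2=1-\eta^2v^2/4$, occurs at $\tan\theta=\eta v/2$.

A low contrast is no obstacle. For Poissonian emission with $n$ detected atoms per beam, the contrast of $g^{(2)}$ is $\eta v\sin2\theta/(n+\eta)$. It vanishes for large $n$, but the number of runs needed to resolve $\zeta^2<1$ tends to a constant (Table~\ref{tab}). The contrast of Ref.~\cite{borselli} corresponds to $\eta v\approx0.3$. This is only a rough estimate, since that contrast comes from a fit with an envelope.

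\begin{table}[b]
\caption{\label{tab}Operating points calculated from Eq.~\eqref{eq:value}. The last column is $9\zeta^4/(1-\zeta^2)^2$, the number of interference runs for a violation by three standard errors at large $n$.}
\begin{tabular}{ccccc}
\toprule
$\eta v$ & threshold $N_R/N_L$ & best $N_R/N_L$ & best $\zeta^2$ & runs\\
\midrule
0.3 & 0.09 & 0.0225 & 0.9775 & 17\,000\\
0.5 & 0.25 & 0.0625 & 0.9375 & 2000\\
0.7 & 0.49 & 0.1225 & 0.8775 & 460\\
0.9 & 0.81 & 0.2025 & 0.7975 & 140\\
\bottomrule
\end{tabular}
\end{table}

\textit{Exact threshold.\textemdash}Our first result is that nothing more can be detected in bright beams.

\smallskip\noindent\textbf{Result 1.} \textit{Take the pair state \eqref{eq:rho} and $\eta<1$. If $\tan\theta<\eta v$, then $\zeta^2<1$ for all $N$ and $\inf_N\delta_N>0$. If $\tan\theta\ge\eta v$, then $\delta_N\to0$ as $N\to\infty$.}\smallskip

The Bell state falls in the second case for arbitrarily small loss. With any constant loss, no binning of the counts and no entanglement witness can therefore remove the fragility of the many-pair tests of Refs.~\cite{bancal,poh} for Bell pairs. Attenuating one guide after emission does not help either, because a local operation cannot increase $\delta_N$. The imbalance must be made at the source. As in Eberhard's single-pair Bell test~\cite{eberhard}, less entangled pairs tolerate more loss.

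The threshold has a simple meaning. In an unbalanced beam, the collective operator that moves an atom from $R$ to $L$ acts as the annihilation operator of one oscillator. The two oscillators have occupation $\sin^2\theta/\cos2\theta$ and pair amplitude $\eta v\sin\theta\cos\theta/\cos2\theta$. They are entangled when the amplitude exceeds the occupation.

This picture is the quantum central limit theorem~\cite{goderis}, which does not imply Result~1 because it says nothing about fine-grained observables. For lossless Bell pairs, for instance, the limiting variables are classical, yet parities violate a Bell inequality by a finite margin for arbitrarily large $N$~\cite{poh}. What has to be shown is that any loss erases all such fine structure.

\textit{Arbitrary pair states.\textemdash}Now let $\rho$ be any bipartite state of finite dimension, restricted to the supports of its marginals $\rho_A,\rho_B$. Choose bases $X_k$ and $Y_l$ of the Hermitian single-atom operators with zero mean. Define
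$(M_A)_{kl}=\Tr\rho_AX_kX_l$, $(M_B)_{kl}=\Tr\rho_BY_kY_l$ and $K_{kl}=\Tr\rho\,X_k\otimes Y_l$.
We ask for real symmetric matrices $\gamma_A,\gamma_B$ with
\begin{equation}\label{eq:cond}
\begin{gathered}
\begin{pmatrix}\operatorname{Re}M_A&\eta K\\ \eta K^T&\operatorname{Re}M_B\end{pmatrix}\ge\gamma_A\oplus\gamma_B,\\
\gamma_A+i\operatorname{Im}M_A\ge0,\qquad\gamma_B+i\operatorname{Im}M_B\ge0 .
\end{gathered}
\end{equation}
This semidefinite problem does not depend on $N$. It has the form of the separability condition for Gaussian states~\cite{wernerwolf}. We also define
\begin{equation}\label{eq:nu}
\nu(\rho)=\max_{X,Y}\frac{|\Tr\rho\,X\otimes Y|}{\sqrt{\Tr(\rho_AX^\dagger X)\,\Tr(\rho_BY^\dagger Y)}},
\end{equation}
where $X,Y\ne0$ have zero mean and need not be Hermitian. This is the optimized Hillery-Zubairy ratio~\cite{hillery}. It equals Beigi's maximal correlation~\cite{beigi} evaluated on the partial transpose of $\rho$.

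\smallskip\noindent\textbf{Result 2.} \textit{Suppose that $\eta<1$, or that $\eta=1$ and $\rho$ has full rank.}

\textit{(a) If Eq.~\eqref{eq:cond} has no solution, then first and second moments of collective observables certify entanglement at every $N$, and $\inf_N\delta_N>0$.}

\textit{(b) If Eq.~\eqref{eq:cond} has a solution, then $\delta_N\to0$.}

\textit{(c) If one atom is a qubit, or if $\rho$ is pure, case (a) occurs exactly when $\eta\,\nu(\rho)>1$.}\smallskip

For a pure entangled pair the critical efficiency is $c_{\min}/c_{\max}$, the ratio of its smallest and largest nonzero Schmidt amplitudes. For the state of Ref.~\cite{gisti} this is $\tan(\pi/8)=\sqrt2-1$. The loss tolerance found there with one witness is thus the limit for all pair-blind measurements. The same holds for the tolerance to depolarization found there.

The main step of the proof is an exact expansion of $\Omega_N$ in products of local operators. Loss makes this series converge in trace norm uniformly in $N$. Each factor involves one beam only, so the local asymptotic normality theorem of Kahn and Gu\c{t}\u{a}~\cite{kahn} can be applied term by term. For marginals with nondegenerate spectra, this shows that local channels convert $\Omega_N$ into a Gaussian state and back with vanishing error. A different Gaussian limit, for depolarizing noise on symmetric states, appears in recent work on quantum capacities~\cite{ahmed}.

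Our results suggest a direct modification of the DTB experiment. In the collision model of Ref.~\cite{borselli}, the $LL$ and $RR$ amplitudes are overlaps of the source mode with the two guide modes. A source mode with more weight in one guide therefore gives $\theta<\pi/4$. The guides should remain degenerate, since unequal longitudinal wave packets reduce $v$. We have not modelled this preparation, and we report no new data.

The separability statement is asymptotic. It gives no rate, and it does not assert that the ten-pair state of Ref.~\cite{borselli} is separable. It also needs independent pairs: a balanced source amplified in a single longitudinal mode stays entangled for $\eta>1/3$~\cite{simonb}. For $v=1$, the violation of Eq.~\eqref{eq:zeta} at $\tan\theta<\eta$ persists at any parametric gain. Finding the exact threshold in that regime would extend the present analysis to twin atom lasers.

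\clearpage
\onecolumngrid
\setcounter{secnumdepth}{2}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\large\bf Supplemental Material\end{center}

\section{Fringe squeezing}

\subsection{Bound for separable states}

Let $P$ project on $|y|<2y_0$, and let $P_L$ and $P_R$ project on the halves $y<0$ and $y>0$ of this window. The operator $U=e^{2iy_0k_y}$ translates by $-2y_0$. Hence $u=PUP$ satisfies $u^\dagger u=P_R$. For one beam put $J=\sum_iu_i$, summed over its atoms, so that $J^\dagger J=N_R+\sum_{i\ne j}u_i^\dagger u_j$. For states supported in the window,
\begin{equation}
\av{|Z|^2}=\av{N_L+N_R}+\Bigl\langle\sum_{i\ne j}u_i^\dagger u_j\Bigr\rangle=\av{N_L}+\av{J^\dagger J},
\qquad \av{Z_-Z_+}=\av{J_-J_+}.
\end{equation}
It follows that
\begin{equation}\label{eq:gap}
\av{|Z_--Z_+^*|^2}-\av{N_{L-}+N_{L+}}=\av{J_-^\dagger J_-}+\av{J_+^\dagger J_+}-2\operatorname{Re}\av{J_-J_+}.
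\end{equation}
For a product state the right side is at least $|\av{J_-}-\av{J_+}^*|^2\ge0$. It is linear in the state, which proves Eq.~\eqref{eq:zeta}.

Finite resolution cannot produce a false violation. Suppose each $k_y$ has an independent symmetric error $\Delta k$, and put $g=\av{e^{2iy_0\Delta k}}$. The numerator of $\zeta^2$ becomes $g^2$ times its ideal value plus $1-g^2$ times the mean total atom number. The bound therefore still holds, and $v$ is replaced by $g^2v$ in Eq.~\eqref{eq:value}.

\subsection{Value and statistical error}

We take the two guide modes to be translates of one another, each confined to its half of the window. Then $u=\ket L\bra R$. This operator has zero mean in Eq.~\eqref{eq:rho}, so atoms from different pairs do not contribute to second moments:
\begin{equation}
\av{|Z_\pm|^2}=N\eta,\qquad\av{Z_-Z_+}=N\eta^2v\sin\theta\cos\theta,\qquad\av{N_{L\pm}}=N\eta\cos^2\theta .
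\end{equation}
This gives Eq.~\eqref{eq:value}. The moments are linear in $N$, so the value holds for any distribution of $N$. A fringe of contrast $C$ in $g^{(2)}$ means that $\av{Z_-Z_+}$ is $C/2$ times the mean product of the two atom numbers. For Poissonian emission that product is $n(n+\eta)$, which gives the contrast quoted in the main text.

The variable $D=Z_--Z_+^*$ is a sum of independent terms $d$, one per pair, with $|d|\le2$ and $\av d=\av{d^2}=0$. Put $\mu=\av{|D|^2}$. At fixed $N$,
\begin{equation}
\av{|D|^4}=N\av{|d|^4}+2N(N-1)\av{|d|^2}^2 .
\end{equation}
Hence $\operatorname{Var}|D|^2\le\mu^2+4\mu$ for fixed or Poissonian $N$. At large $n$ the relative error per run tends to 1 for the numerator of $\zeta^2$ and to 0 for the denominator. This gives the last column of Table~\ref{tab}.

\subsection{Stimulated emission}

Let each longitudinal mode $q$ carry independent two-mode squeezed vacua in the two guides, in phase, with parameters $r_q$ in $L$ and $r_q'=r_q\tan\theta$ in $R$. After loss, Wick's theorem gives
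\begin{equation}
\av{J_-J_+}=\eta^2\sum_q\sinh r_q\cosh r_q\sinh r_q'\cosh r_q',\qquad
\av{J_\pm^\dagger J_\pm}=\eta\sum_q\sinh^2r_q'\,(1+\eta\sinh^2r_q).
\end{equation}
Their difference is $\eta\sum_q\sinh r_q'\,[\eta\sinh r_q\cosh(r_q-r_q')-\sinh r_q']$. By convexity, $\sinh r_q'\le\tan\theta\,\sinh r_q$. So Eq.~\eqref{eq:gap} is negative whenever $\tan\theta<\eta$.

\section{Second moments and proof of Result 2(a)}

\subsection{The condition for a general state}\label{sec:cond}

Let $\omega$ be any finite-dimensional bipartite state with positive definite marginals $\alpha$ and $\beta$. Let $V_A$ be the real space of Hermitian $X$ with $\Tr\alpha X=0$, and define $V_B$ likewise. Let $O_k$ run through a basis of $V_A$ followed by a basis of $V_B$, and write
\begin{equation}
\Tr\omega\,O_kO_l=\Gamma_{kl}+i\Sigma_{kl}
\end{equation}
with real $\Gamma$ and $\Sigma$. Operators on different sides commute, so $\Sigma=\Sigma_A\oplus\Sigma_B$. Let $\mathcal C$ be the set of Hermitian matrices $\Gamma+i(\Sigma_A\oplus\Sigma_B)$ for which there are real symmetric $\gamma_A,\gamma_B$ with
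\begin{equation}\label{eq:S}
\Gamma\ge\gamma_A\oplus\gamma_B,\qquad\gamma_A+i\Sigma_A\ge0,\qquad\gamma_B+i\Sigma_B\ge0 .
\end{equation}
This is a convex cone. It is closed because Eq.~\eqref{eq:S} forces $0\le\gamma_A\oplus\gamma_B\le\Gamma$.

For the lossy pair, Eq.~\eqref{eq:S} is equivalent to Eq.~\eqref{eq:cond}. If $\eta=1$ we omit $\ket\varnothing$ and the two coincide. If $\eta<1$, then $\alpha=\eta\rho_A\oplus(1-\eta)\ket\varnothing\bra\varnothing$, and we split $V_A=V_A^0\oplus V_A^1$. The space $V_A^0$ consists of the zero-mean operators on the detected levels. The space $V_A^1$ is spanned by $(1-\eta)\openone\oplus(-\eta)$ and the coherences with $\ket\varnothing$.

For $X\in V_A^0$ and $X'\in V_A^1$, both $\Tr\alpha XX'$ and $\Tr\alpha^{1/2}X\alpha^{1/2}X'$ vanish. The adjoint of the loss channel maps $V_A^1$ to zero, so $V_A^1$ is uncorrelated with side $B$. The same holds with the sides exchanged. The matrix $\Gamma+i\Sigma$ is thus a direct sum of two purely local blocks, which satisfy Eq.~\eqref{eq:S} with $\gamma$ equal to their real parts, and the block
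\begin{equation}\label{eq:Meta}
\eta M,\qquad M=\begin{pmatrix}M_A&\eta K\\ \eta K^T&M_B\end{pmatrix}\ge0 .
\end{equation}
Condition \eqref{eq:S} passes to direct sums and to principal submatrices. This proves the equivalence.

\subsection{Entanglement at every pair number}

Put $\tilde O_k=N^{-1/2}\sum_{j=1}^NO_k^{(j)}$. For a positive operator $\tau$ on the two beams define $\mathcal M(\tau)_{kl}=\Tr\tau\,\tilde O_k\tilde O_l$. Its real part consists of second moments of collective observables. Its imaginary part consists of first moments, since a commutator of collective observables is again collective. The $\tilde O_k$ are permutation invariant and the $O_k$ have zero mean, so $\mathcal M(\Omega_N)=\Gamma+i\Sigma$ for every $N$.

For a product state, take $\gamma_A,\gamma_B$ to be the local covariance matrices. They satisfy the last two conditions in Eq.~\eqref{eq:S} by the uncertainty relation. Also $\operatorname{Re}\mathcal M-\gamma_A\oplus\gamma_B=xx^T\ge0$, where $x$ is the vector of means. Hence $\mathcal M(\tau)\in\mathcal C$ for every separable $\tau$, as in Ref.~\cite{wernerwolf}. If $\Gamma+i\Sigma\notin\mathcal C$, these moments certify entanglement, and $\delta_N>0$ for each $N$.

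It remains to exclude $\delta_N\to0$ along a subsequence. Suppose that $\|\tau_N-\Omega_N\|_1\to0$ along one, with $\tau_N$ separable. Let $Q_A$ and $Q_B$ be the sums of the $\tilde O_k^2$ on each side, and $Q=Q_A+Q_B$. For $b>0$, let $\Pi$ be the product of the spectral projectors on $Q_A\le b$ and $Q_B\le b$. Then $\Pi\tau_N\Pi$ is separable, and $\|\Pi\tilde O_k\tilde O_l\Pi\|\le b$. At fixed $b$ we thus have
\begin{equation}
\mathcal M(\Pi\tau_N\Pi)\in\mathcal C,\qquad \mathcal M(\Pi\tau_N\Pi)-\mathcal M(\Pi\Omega_N\Pi)\to0 .
\end{equation}
Since $\Pi$ commutes with $Q$ and $1-\Pi\le Q/b$,
\begin{equation}
\sum_k\bigl\|\tilde O_k(1-\Pi)\Omega_N^{1/2}\bigr\|_2^2=\Tr\Omega_NQ(1-\Pi)\le\frac{\Tr\Omega_NQ^2}{b}.
\end{equation}
In the expansion of $\Tr\Omega_NQ^2=\Tr\omega^{\otimes N}Q^2$, every term in which some pair occurs only once vanishes. There remain $O(N^2)$ terms of size $O(N^{-2})$, so this moment is bounded uniformly in $N$. The Cauchy-Schwarz inequality then gives $\mathcal M(\Pi\Omega_N\Pi)=\Gamma+i\Sigma+O(b^{-1/2})$, uniformly in $N$. Letting $N\to\infty$ and then $b\to\infty$ puts $\Gamma+i\Sigma$ in the closed set $\mathcal C$. This contradiction proves Result~2(a).

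\section{Gaussian limit of the unlabelled pairs}

\subsection{Correlation spectrum of one pair}

We use the inner product $(X,X')_\alpha=\Tr\alpha^{1/2}X\alpha^{1/2}X'$ on Hermitian operators, with norm $\|X\|_\alpha$. The identity is a unit vector and $V_A$ is its orthogonal complement. Take a singular value decomposition of the form $\Tr\omega\,X\otimes Y$ on $V_A\times V_B$, as in the theory of maximal correlation~\cite{witsenhausen,beigi,caolu}. It gives orthonormal $A_i\in V_A$ and $B_i\in V_B$, and numbers $s_i\ge0$, with
\begin{equation}\label{eq:svd}
\omega=\alpha\otimes\beta+\sum_{i=1}^rs_i\,e_i\otimes f_i,\qquad e_i=\alpha^{1/2}A_i\alpha^{1/2},\quad f_i=\beta^{1/2}B_i\beta^{1/2}.
\end{equation}
The $e_i$ and $f_i$ are Hermitian and traceless.

Every state has $s_i\le1$. For a pure state $\psi$ with Schmidt amplitudes $c_j$, the Cauchy-Schwarz inequality gives
\begin{equation}
|\av{X\otimes Y}|=\Bigl|\sum_{jk}c_jc_kX_{jk}Y_{jk}\Bigr|\le\|X\|_{\psi_A}\|Y\|_{\psi_B}.
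\end{equation}
The bound passes to mixtures by a second use of Cauchy-Schwarz and the concavity of $\sigma\mapsto\Tr\sigma^{1/2}X\sigma^{1/2}X$~\cite{wigner}.

Under the hypotheses of Result~2, all $s_i$ are strictly below 1. For a lossy pair only $V_A^0$ and $V_B^0$ contribute. On these spaces the correlations are $\eta^2$ times those of $\rho$ and each norm is $\sqrt\eta$ times that of $\rho$, so $s_i\le\eta$. If $\omega$ has full rank, then $\omega=(1-\epsilon)\omega'+\epsilon\,\alpha\otimes\beta$ for some $\epsilon>0$ and a state $\omega'$ with the same marginals, so $s_i\le1-\epsilon$.

\subsection{Exact expansion}

Set $e_0=\alpha$, $f_0=\beta$, $A_0=\openone$ and $s_0=1$. By Eq.~\eqref{eq:svd}, $\omega^{\otimes N}$ is a sum over words $w\in\{0,\dots,r\}^N$. A word has type $\m=(m_1,\dots,m_r)$ if each letter $i\ge1$ occurs $m_i$ times. We write $|\m|=\sum_im_i$, $\m!=\prod_im_i!$ and $s^\m=\prod_is_i^{m_i}$. There are $W_\m=N!/[\m!\,(N-|\m|)!]$ words of type $\m$. Define
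\begin{equation}
E_\m^N=W_\m^{-1/2}\sum_{w\text{ of type }\m}e_{w_1}\otimes\dots\otimes e_{w_N},
\end{equation}
and define $F_\m^N$ in the same way from the $f_i$. Both are set to zero for $|\m|>N$.

The permutation average sends each word of type $\m$ to $W_\m^{-1/2}E_\m^N$ on side $A$, and to $W_\m^{-1/2}F_\m^N$ on side $B$. Summing over the $W_\m$ words cancels these factors:
\begin{equation}\label{eq:mehler}
\Omega_N=\sum_\m s^\m\,E_\m^N\otimes F_\m^N .
\end{equation}
This is a finite-$N$ operator version of Mehler's formula for correlated Gaussian variables.

To bound its terms, write $E_\m^N=a^{1/2}Ta^{1/2}$ with $a=\alpha^{\otimes N}$. The operator $T$ is a normalized sum of the orthonormal products $A_{w_1}\otimes\dots\otimes A_{w_N}$, so $\|a^{1/4}Ta^{1/4}\|_2=1$. H\"older's inequality gives
\begin{equation}\label{eq:norm}
\|E_\m^N\|_1\le\|a^{1/4}\|_4^2\,\|a^{1/4}Ta^{1/4}\|_2=1,
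\end{equation}
and likewise $\|F_\m^N\|_1\le1$. If all $s_i<1$, the series \eqref{eq:mehler} is dominated by $\sum_\m s^\m=\prod_i(1-s_i)^{-1}$, independently of $N$.

The $E_\m^N$ have a generating function that involves one beam only:
\begin{equation}\label{eq:gen}
a_N(t)\equiv\Bigl(\alpha+N^{-1/2}\sum_it_ie_i\Bigr)^{\otimes N}=\sum_\m c_{\m,N}\,t^\m E_\m^N,\qquad c_{\m,N}=\sqrt{W_\m/N^{|\m|}} .
\end{equation}
Here $c_{\m,N}\le1/\sqrt{\m!}$, and $c_{\m,N}\to1/\sqrt{\m!}$ as $N\to\infty$. By Eq.~\eqref{eq:norm}, $\|a_N(t)\|_1$ is bounded on compact subsets of $\mathbb C^r$, uniformly in $N$.

\subsection{Limit of each term}

We use the following published theorem.

\smallskip\noindent\textit{Local asymptotic normality}~\cite{kahn}. Let $\alpha$ be a $d$-level state with eigenvalues $\alpha_1>\dots>\alpha_d>0$. Let $X\mapsto\hat X$ be the linear map from $V_A$ to the variables of a system with $d-1$ classical coordinates and $d(d-1)/2$ oscillators, such that $[\hat X,\hat X']=\Tr\alpha[X,X']$. For traceless Hermitian $h$, let $\Phi_h$ be the Gaussian state with
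\begin{equation}\label{eq:Phi}
\Tr\Phi_he^{i\hat X}=\exp\bigl(i\Tr hX-\tfrac12\Tr\alpha X^2\bigr),
\end{equation}
where the trace on the left includes integration over the classical coordinates. There are channels $\mathcal T_N$ and $\mathcal S_N$, independent of $h$, such that for every $h$
\begin{equation}\label{eq:lan}
\bigl\|\mathcal T_N[(\alpha+h/\sqrt N)^{\otimes N}]-\Phi_h\bigr\|_1\to0,\qquad
\bigl\|\mathcal S_N[\Phi_h]-(\alpha+h/\sqrt N)^{\otimes N}\bigr\|_1\to0 .
\end{equation}

\noindent Explicitly, the classical coordinates have mean $h_{jj}$ and covariance $\alpha_j\delta_{jk}-\alpha_j\alpha_k$. The oscillator $j<k$ is thermal, with Boltzmann factor $\alpha_k/\alpha_j$ and displacement $h_{kj}/\sqrt{\alpha_j-\alpha_k}$. Reference~\cite{kahn} uses eigenvalue shifts and small rotations as parameters. The linear form \eqref{eq:lan} follows because the convergence there is uniform on bounded parameter sets and $\Phi_h$ is continuous in $h$.\smallskip

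We also need an elementary fact. Let $g_n$ be entire functions on $\mathbb C^r$ with values in Banach spaces, which may depend on $n$. Suppose they are uniformly bounded on compact sets and $\|g_n(t)\|\to0$ for real $t$. Then each Taylor coefficient at the origin tends to zero in norm. To see this, compose $g_n$ with a unit functional that attains the norm of the chosen coefficient. By Montel's theorem, every subsequence of these scalar functions has a locally uniformly convergent subsequence. Its limit vanishes on $\mathbb R^r$, hence everywhere, and Cauchy's formula gives the claim.

Assume that $\alpha$ has distinct eigenvalues, and put $h(t)=\sum_it_ie_i$. Apply the fact to $\mathcal T_N[a_N(t)]-\mathcal T_{N'}[a_{N'}(t)]$ with $N,N'\to\infty$. It shows that $\mathcal T_N[E_\m^N]$ is a Cauchy sequence. Its limit $H_\m^A$ has $\|H_\m^A\|_1\le1$. Dominated convergence in Eq.~\eqref{eq:gen} gives, for real $t$,
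\begin{equation}\label{eq:PhiH}
\Phi_{h(t)}=\sum_\m\frac{t^\m}{\sqrt{\m!}}\,H_\m^A .
\end{equation}
The right side extends $\Phi_{h(t)}$ to an entire function. We can therefore apply the fact again, now to $\mathcal S_N[\Phi_{h(t)}]-a_N(t)$. This gives
\begin{equation}\label{eq:term}
\bigl\|\mathcal S_N[H_\m^A]-E_\m^N\bigr\|_1\to0\qquad\text{for every }\m .
\end{equation}
If $\beta$ has distinct eigenvalues, the same construction gives operators $H_\m^B$.

\subsection{Summing the series}

Suppose that all $s_i<1$ and that each marginal has distinct eigenvalues. The series $G=\sum_\m s^\m H_\m^A\otimes H_\m^B$ converges in trace norm. Each term of Eq.~\eqref{eq:mehler} and of $G$ has norm at most $s^\m$, and channels do not increase the norm. Dominated convergence therefore yields
\begin{equation}\label{eq:limit}
\bigl\|(\mathcal S_N^A\otimes\mathcal S_N^B)[G]-\Omega_N\bigr\|_1\to0,\qquad
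\bigl\|(\mathcal T_N^A\otimes\mathcal T_N^B)[\Omega_N]-G\bigr\|_1\to0 .
\end{equation}
To identify $G$, compare powers of $t$ in Eqs.~\eqref{eq:Phi} and \eqref{eq:PhiH}:
\begin{equation}
\Tr H_\m^Ae^{i\hat X}=\frac{e^{-\frac12\Tr\alpha X^2}}{\sqrt{\m!}}\prod_j(i\Tr e_jX)^{m_j}.
\end{equation}
Summing over $\m$ and using Eq.~\eqref{eq:svd}, we obtain
\begin{equation}\label{eq:G}
\Tr G\,e^{i\hat X}\otimes e^{i\hat Y}=\exp\bigl(-\tfrac12\Tr\alpha X^2-\tfrac12\Tr\beta Y^2-\Tr\omega\,X\otimes Y\bigr).
\end{equation}
Thus $G$ is the centred Gaussian state with covariance matrix $\Gamma$.

\section{Separable approximation and proof of Result 2(b)}

Let $\omega$ have all $s_i<1$ and satisfy Eq.~\eqref{eq:S}. We show that $\delta_N(\omega)\to0$.

\subsection{Generic case}

Assume first that each marginal has distinct eigenvalues and that the inequalities \eqref{eq:S} are strict. Then $\gamma_A$ and $\gamma_B$ are covariance matrices of local Gaussian states, with nonsingular densities for the classical coordinates. Displace their product by a normal random vector of covariance $\Gamma-\gamma_A\oplus\gamma_B$. The resulting mixture has the characteristic function \eqref{eq:G}, so it equals $G$. Hence $(\mathcal S_N^A\otimes\mathcal S_N^B)[G]$ is separable, and Eq.~\eqref{eq:limit} gives $\delta_N\to0$.

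\subsection{Degenerate spectra and the boundary}

The general case includes the Bell state and the threshold itself. For $0<\kappa<1$ put $\omega_\kappa=\kappa\omega+(1-\kappa)\alpha\otimes\beta$. This state has full rank. It has the same marginals, the same $e_i,f_i$ and the same $\Sigma$ as $\omega$, with $s_i$ replaced by $\kappa s_i$. Equations~\eqref{eq:mehler} and \eqref{eq:norm} give, for every $N$,
\begin{equation}\label{eq:cont}
\|\Omega_N(\omega)-\Omega_N(\omega_\kappa)\|_1\le\prod_i\frac1{1-s_i}-\prod_i\frac1{1-\kappa s_i}.
\end{equation}

Let $\Gamma_A,\Gamma_B$ be the diagonal blocks of $\Gamma$. The state $\omega_\kappa$ satisfies Eq.~\eqref{eq:S} with $\gamma_A'=\kappa\gamma_A+(1-\kappa)\Gamma_A$ and the corresponding $\gamma_B'$. Since $\alpha>0$, the Gram matrix $\Gamma_A+i\Sigma_A$ is positive definite. Hence $\gamma_A'+i\Sigma_A>0$, and likewise on side $B$. Subtracting a small multiple of the identity from $\gamma_A'$ and $\gamma_B'$ makes all three inequalities strict. They then hold for all states near $\omega_\kappa$, because the moments of a fixed set of operators, with their means subtracted, depend continuously on the state.

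Choose a state $\sigma_A$ that commutes with $\alpha$ and has distinct eigenvalues. Define the channel $\mathcal D_A[X]=(1-\epsilon)X+\epsilon\,\sigma_A\Tr X$, and define $\mathcal D_B$ likewise. These are invertible as linear maps. Put
\begin{equation}
\omega'=(\mathcal D_A^{-1}\otimes\mathcal D_B^{-1})[\omega_\kappa].
\end{equation}
As $\epsilon\to0$, $\omega'\to\omega_\kappa$. So for small $\epsilon>0$, $\omega'$ is a state of full rank that satisfies Eq.~\eqref{eq:S} strictly. Its marginal $(\alpha-\epsilon\sigma_A)/(1-\epsilon)$ has distinct eigenvalues, as does the other marginal. The generic case gives $\delta_N(\omega')\to0$.

Identical single-atom channels commute with permutations, so $\Omega_N(\omega_\kappa)=(\mathcal D_A^{\otimes N}\otimes\mathcal D_B^{\otimes N})[\Omega_N(\omega')]$. Local channels do not increase the distance from the separable states, and thus $\delta_N(\omega_\kappa)\to0$. It follows that $\limsup_N\delta_N(\omega)$ is at most half the right side of Eq.~\eqref{eq:cont}. Letting $\kappa\to1$ proves Result~2(b).

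The conclusion also holds for a fluctuating pair number. Discarding the lost atoms is a local operation, and mixtures of separable states are separable. For a distribution $p_N$, the detected atoms are therefore within $\sum_Np_N\delta_N$ of a separable state. This sum tends to zero for Poissonian emission of growing mean.

\section{Closed form of the threshold}

\subsection{Proof of Result 2(c)}

Let $\widetilde M$ be the matrix $M$ of Eq.~\eqref{eq:Meta} with $M_B$ replaced by its complex conjugate. On a complex vector $(x,y)$ its quadratic form is
\begin{equation}
\Tr\rho_AX^\dagger X+\Tr\rho_BY^\dagger Y+2\eta\operatorname{Re}\Tr\rho\,X\otimes Y,\qquad X=\sum_kx_kX_k,\quad Y=\sum_ly_l^*Y_l .
\end{equation}
Hence $\widetilde M\ge0$ if and only if $\eta\nu(\rho)\le1$. Equation~\eqref{eq:cond} implies $\widetilde M\ge0$, because complex conjugation turns $\gamma_B+i\operatorname{Im}M_B\ge0$ into $\gamma_B-i\operatorname{Im}M_B\ge0$.

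For the converse we use the theorem of Werner and Wolf~\cite{wernerwolf}. It concerns a covariance matrix with one oscillator on side $A$ and any number on side $B$. If the matrix and its partial transpose both obey the uncertainty relation, then it dominates a direct sum of two valid local covariance matrices.

Suppose that $\widetilde M\ge0$ and that $\operatorname{Im}M_A$ has rank at most two. This holds for a qubit, where $\operatorname{Im}M_A$ is an antisymmetric $3\times3$ matrix. The matrix $M$ is positive definite. For $\eta<1$ this is because $M\ge(1-\eta)(M_A\oplus M_B)$, and for $\eta=1$ it is because $\rho$ has full rank.

On each side, split the variables into the kernel of $\operatorname{Im}M$ (index $c$) and a complement (index $q$). With $\Gamma'=\operatorname{Re}M$, form the Schur complement
\begin{equation}
\Delta=\Gamma'_{qq}-\Gamma'_{qc}(\Gamma'_{cc})^{-1}\Gamma'_{cq}.
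\end{equation}
The imaginary parts of $M$ and $\widetilde M$ vanish outside the $qq$ block. So $M\ge0$ and $\widetilde M\ge0$ state that $\Delta$ and its partial transpose obey the uncertainty relation. The theorem gives $\Delta\ge\gamma_A\oplus\gamma_B$ with valid $\gamma_A,\gamma_B$. If one side has no $q$ variables, this holds with $\Delta$ itself. Since $\Gamma'\ge\Delta\oplus0$, extending $\gamma_A,\gamma_B$ by zeros solves Eq.~\eqref{eq:cond}.

For a pure state with Schmidt amplitudes $c_j$,
\begin{equation}
\Tr\rho\,X\otimes Y=\sum_{jk}c_jc_kX_{jk}Y_{jk},\qquad\Tr\rho_AX^\dagger X=\sum_{jk}c_k^2|X_{jk}|^2 .
\end{equation}
Thus $M$ is a direct sum of one block for the diagonal operators and one block for each $j<k$. In every block $\operatorname{Im}M_A$ has rank at most two, so the argument above applies block by block. This completes the proof of Result~2(c). The same formulas give $\nu=\max_{jk}c_j/c_k=c_{\max}/c_{\min}$.

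\subsection{Proof of Result 1}

Consider a two-qubit state whose only off-diagonal elements are $z=\bra{LL}\rho\ket{RR}$ and its conjugate. Let both marginals equal $\operatorname{diag}(1-p,p)$, with $0<p\le1/2$. In Eq.~\eqref{eq:nu}, the diagonal entries, the $LR$ entries and the $RL$ entries of $X$ and $Y$ decouple. The diagonal entries give a ratio of at most 1, by the Cauchy-Schwarz inequality. The other two give $|z|/p$ and $|z|/(1-p)$. Therefore
\begin{equation}\label{eq:X}
\eta\,\nu(\rho)>1\quad\Longleftrightarrow\quad\eta|z|>p .
\end{equation}
For Eq.~\eqref{eq:rho}, $z=v\sin\theta\cos\theta$ and $p=\sin^2\theta$, so this reads $\tan\theta<\eta v$. Together with Result~2 and Eq.~\eqref{eq:value}, this proves Result~1.

Finally, take $\eta=v=1$ and $\theta=\pi/8$, and depolarize each atom with probability $\lambda>0$. The state has full rank, with $z=(1-\lambda)^2\sin\theta\cos\theta$ and $p=(1-\lambda)\sin^2\theta+\lambda/2$. Equation~\eqref{eq:X} becomes $(1-\lambda)^2+(1-\lambda)>\sqrt2$, that is, $\lambda<\bigl(3-\sqrt{1+4\sqrt2}\,\bigr)/2\approx0.21$. Reference~\cite{gisti} found this condition to be sufficient. By Result~2 it is also necessary.

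\end{document}
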